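# Exponential Lower Bounds for Exact Force-Directed Graph Drawing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A force-directed drawing of a graph solves a system of algebraic equations. Bannister, Devanny, Eppstein and Goodrich showed that solving this system exactly can require roots of polynomials of degree $\Omega(n^{0.677})$. They asked whether bounded degree suffices when radicals of every order are also allowed. We show that not even polynomial degree suffices. There are unweighted $n$-vertex graphs whose minimum-energy Fruchterman–Reingold drawing is unique and requires degree $2^{\Omega(\sqrt n)}$, even with arbitrary radicals. There are also graphs with an equilibrium that requires degree $2^{\Omega(n)}$. For graphs with integer edge lengths, the minimum-energy Kamada–Kawai drawing can require degree $2^{\Omega(n)}$.

## 1 Introduction

Force-directed methods draw a graph by assigning an energy to each placement of its vertices and searching for a placement of low energy. In the two standard models, due to Fruchterman and Reingold [11] and to Kamada and Kawai [14], the equilibria are described by algebraic equations. In practice they are found by numerical iteration.

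Bannister, Devanny, Eppstein and Goodrich [6] used Galois theory to explain this practice. They found four-vertex graphs whose drawings cannot be written with radicals. They also showed that, without radicals, drawing an $n$-cycle can require a root of a polynomial of degree $\Omega(n^{0.677})$, or $\Omega(n)$ if there are infinitely many Sophie Germain primes. These results leave room for efficient exact algorithms, since the cycle is easy with radicals and the small examples need only roots of constant degree. Bannister et al. asked whether the two operations together always suffice. More basically, their bounds allow force-directed drawing to be as easy as spectral drawing, which needs only the roots of one polynomial of degree $n$.

In this paper we rule out both possibilities. The following bounds are unconditional, and hold even when radicals of every order are free.

- There are connected unweighted graphs whose minimum-energy Fruchterman–Reingold drawing is unique up to congruence and requires degree $2^{\Omega(\sqrt n)}$ (Theorem 2).
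- Constructing all Fruchterman–Reingold equilibria, the problem considered in [6], can require degree $2^{\Omega(n)}$ (Theorem 3).
- For graphs with integer edge lengths, the minimum-energy Kamada–Kawai drawing can be unique and require degree $2^{\Omega(n)}$ (Theorem 4).

Consequently, no algorithm built from arithmetic, radicals, and a root finder that receives polynomials as coefficient lists can construct optimal drawings in polynomially many steps.

High algebraic degree does not imply such bounds, since $n$ nested square roots already reach degree $2^n$. We must show that the computation cannot be split into small steps. With edge lengths as free parameters, Hilbert's irreducibility theorem does this. Unweighted graphs have no such parameters, and they need a different argument.

We construct graphs whose optimal drawing lies on two concentric circles, and study the ratio $t$ of the radii. Over the 2-adic numbers the conjugates of $t$ fall into clusters, and different clusters generate large, independent field extensions. On the other hand, $t$ has very small height, which lets us move any four conjugates into four different clusters by one automorphism. The Galois group is therefore close to being 4-transitive, and this forces it to contain a large nonabelian simple group. The last step uses the classification of finite simple groups.

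***Related Work.*** The closest work is [6], whose models we use. We know of no stronger published degree bounds for force-directed drawing, apart from what newer estimates on primes yield through the same method, and that method cannot exceed linear degree. Bajaj [5] applied Galois theory to geometric optimization. Nie, Parrilo and Sturmfels [16] showed that sums of distances define curves of exponential degree, and Belotti, Joswig and Panizzut [7] studied the algebraic degrees of Koebe realizations of polytopes. Demaine et al. [10] proved that minimizing the Kamada–Kawai energy is NP-hard, which concerns finding the optimum rather than expressing it.

We borrow two ideas. Certifying optimality by a positive semidefinite stress comes from Connelly [9]. Playing congruences between conjugates against the height comes from Amoroso and Dvornicich [2], and strengthening such a congruence by taking powers appears in [3]. Amoroso and David [1] earlier related small height to large Galois closures.

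## 2 Preliminaries

***Models of computation.*** Following [6], a *root radical computation tree of degree* $\Delta$ starts from integers. It may branch, perform arithmetic and complex conjugation, take $k$th roots for any $k$, and take roots of polynomials of degree at most $\Delta$ whose coefficients it has computed. A drawing *requires degree* $\Delta$ if no such tree of smaller degree constructs any drawing geometrically similar to it.

***Energies and stresses.*** Let $d_{ij}=|p_i-p_j|$ be the distances in a drawing $p$. The Fruchterman–Reingold forces are an attraction $d_{ij}^2$ along each edge and a repulsion $1/d_{ij}$ between each pair. They form the negative gradient of the energy (see, e.g., [12])
$$\frac13\sum_{\text{edges }ij}d_{ij}^3-\sum_{i<j}\log d_{ij}.$$
Up to a constant factor, the Kamada–Kawai energy is $\sum_{i<j}(d_{ij}/\mathrm{dist}_G(i,j)-1)^2$. An *equilibrium* is a critical point of the energy at which the vertices have distinct positions.

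Both energies have the form $\sum_{i<j}f_{ij}(d_{ij}^2)$ with every $f_{ij}$ strictly convex. The *stress form* of a drawing is the quadratic form $Q(x)=\sum_{i<j}f'_{ij}(d_{ij}^2)(x_i-x_j)^2$ on $\mathbf R^n$.

**Lemma 1.** *Let $p$ be a noncollinear equilibrium in the plane whose stress form is positive definite on a subspace of dimension $n-3$. Then $p$ is, up to congruence, the unique drawing of minimum energy, even among drawings in higher dimensions.*

*Proof.* Equilibrium means that the two coordinate vectors of $p$ lie in the kernel of $Q$. So does the all-ones vector, and hence $Q$ is positive semidefinite. For a drawing $p'$ with distances $d'_{ij}$, convexity shows that its energy exceeds that of $p$ by at least $\sum f'_{ij}(d_{ij}^2)(d_{ij}'^2-d_{ij}^2)$. This is the sum of $Q$ over the coordinate vectors of $p'$, so it is nonnegative. By strict convexity, equal energies force $d'_{ij}=d_{ij}$ for all pairs. ∎

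***Valuations.*** Fix an embedding of the algebraic numbers in $\overline{\mathbf Q}_2$, whose valuation $v$ is normalized by $v(2)=1$. Its residue field $\mathbf F$ is the algebraic closure of $\mathbf F_2$. A *unit* is an element of valuation zero, and $x\equiv y \pmod{2^r}$ means $v(x-y)\ge r$. Let $U$ be the maximal unramified extension of $\mathbf Q_2$. It has residue field $\mathbf F$, and its nonzero elements have integer valuations.

In any algebraic extension of $U$, an element $1+4w$ with $v(w)\ge0$ is a square, by Hensel's lemma for $X^2+X=w$. Thus for $\beta\in\mathbf F$ the square class of $1+2\beta$ does not depend on how $\beta$ is lifted to $U$. This defines a homomorphism from the additive group of $\mathbf F$ to $U^*/U^{*2}$. It is injective, because a square in $U$ with residue $1$ is congruent to $1$ modulo $4$. By Kummer theory, adjoining $\sqrt{1+2\beta}$ for all $\beta$ in an $r$-dimensional $\mathbf F_2$-subspace of $\mathbf F$ gives an extension of $U$ of degree $2^r$.

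***Heights.*** Let $h$ be the absolute logarithmic Weil height [8, §1.5], with logarithms to base two. Conjugates have equal height. We also have $h(x^k)=|k|h(x)$, $h(xy)\le h(x)+h(y)$ and $h(x-1)\le h(x)+1$.

Suppose that a number field $K$ has only one prime above $2$, and that $L/K$ is a finite Galois extension with group $\Gamma$. Then $\Gamma$ is transitive on the primes of $L$ above $2$. Keeping only their contribution to $h(1/x)$ gives
$$\frac1{|\Gamma|}\sum_{g\in\Gamma}\max\{0,v(gx)\}\le h(x)\qquad(x\in L^*).\tag{1}$$

***Galois theory.*** The next two lemmas are proved in Appendix A.

**Lemma 2.** *Let $K$ be a number field. Let $L$ be the Galois closure over $K$ of an extension generated by numbers computed by a root radical computation tree of degree $\Delta$. Then every nonabelian simple subgroup of $\mathrm{Gal}(L/K)$ has a proper subgroup of index at most $\Delta$.*

**Lemma 3.** *There is an absolute constant $C$ with the following property. Let $\Gamma$ be a transitive permutation group on a finite set $\Omega$ with $|\Omega|\ge4$. Suppose that, for any four distinct points, the orbit of the fourth under the pointwise stabilizer of the other three has size at least $Y\ge4$. Then $\Gamma$ has a nonabelian simple subgroup whose proper subgroups all have index at least $\big(Y/(2\log_2|\Omega|)\big)^{1/C}$.*

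## 3 Impossibility Results for Fruchterman–Reingold Drawings

***The graphs.*** Throughout this section, $m$ is a sufficiently large power of nine, $n=2m$, and $N$ is an integer with
$$20\log_2m\le N\le m/1000.$$
Let $J$ be the set of the $N$ odd integers between $100N$ and $102N$. For $S_0,S_1\subseteq\{1,\dots,8N\}$, the graph $G(S_0,S_1)$ has vertex set $\mathbf Z/n\mathbf Z$ and the following edges:

- $\{i,i+j\}$ for all $i$ and all $j\in J$;
- $\{i,i+2k\}$ for even $i$ and $k\in S_0$;
- $\{i,i+2k\}$ for odd $i$ and $k\in S_1$.

It is connected and has maximum degree at most $18N$.

***Two-ring equilibria.*** Let $\zeta=\exp(2\pi\sqrt{-1}/n)$. A *two-ring drawing* places vertex $i$ at $r\zeta^i$ if $i$ is even and at $s\zeta^i$ if $i$ is odd, where $r,s>0$. Put $t=r/s$ and
$$\ell_j=2\sin(\pi j/n),\qquad c_j=\zeta^j+\zeta^{-j}=2-\ell_j^2,\qquad q_j(t)=t^2-c_jt+1,$$
$$y_j=\sqrt{q_j(t)},\qquad a=\sum_{k\in S_0}\ell_{2k}^3,\qquad b=\sum_{k\in S_1}\ell_{2k}^3.$$
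Sums over $j$ run over $J$ unless stated otherwise. The distances from an even vertex to all odd vertices have product $r^m+s^m$. So, up to an additive constant, the energy divided by $m$ is
$$\frac13\Big(ar^3+bs^3+2\sum_j(r^2+s^2-c_jrs)^{3/2}\Big)-\frac{m-1}2\log(rs)-\log(r^m+s^m).$$

The graph and the drawing are symmetric under $i\mapsto i+2$ and $i\mapsto-i$. The net forces are therefore radial and constant along each ring, so the critical points of this function are exactly the two-ring equilibria. At least one exists, because the function tends to infinity as $(r,s)$ leaves the compact subsets of the open quadrant.

Let $\nu=(m-1)/2$, which is even, and $\kappa=(3m-1)/2$, which is odd. Define
$$A=at^3+\sum_jt(2t-c_j)y_j,\qquad B=b+\sum_j(2-c_jt)y_j.$$
The critical point equations are $s^3A=(\nu+\kappa t^m)/(1+t^m)$ and $s^3B=(\kappa+\nu t^m)/(1+t^m)$. Equivalently,
$$(\kappa+\nu t^m)A=(\nu+\kappa t^m)B,\qquad s^3(A+B)=n-1.\tag{2}$$

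**Lemma 4.** *There is an absolute constant $c>0$ such that, if $N\le c\sqrt n$, every $G(S_0,S_1)$ has a two-ring equilibrium that is its unique minimum-energy drawing up to congruence.*

*Proof.* See Appendix A. ∎

***Reduction modulo two.*** Let $K=\mathbf Q(\zeta)\subset U$. Since $2$ is a primitive root modulo $m$, the field $K$ has one prime above $2$, and the residue of $\zeta$ has degree $2m/3$ over $\mathbf F_2$. Hence:

> $(*)$ No nonzero Laurent polynomial over $\mathbf F_2$ with all exponents strictly between $-m/3$ and $m/3$ vanishes at the residue of $\zeta$.

For odd $j$ we have $\ell_j=\zeta^{(m-j)/2}+\zeta^{-(m-j)/2}\in\mathbf Z[\zeta]$. Let $\gamma_j$ be its residue, so that $c_j$ has residue $\gamma_j^2$. The number $\hat a=\sqrt{-1}\,a=-\sum_{k\in S_0}(\zeta^k-\zeta^{-k})^3$ lies in $\mathbf Z[\zeta]$, and so does $\hat b=\sqrt{-1}\,b$. Call their residues $\mathsf a$ and $\mathsf b$. By $(*)$, different sets $S_0$ give different values of $\mathsf a$, and likewise for $S_1$ and $\mathsf b$.

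Put $z_j=\sqrt{-1}\,y_j$. Multiplying the first equation of (2) by $\sqrt{-1}$ gives a system over $K$:
$$w_0(t)+\sum_jw_j(t)z_j=0,\qquad z_j^2=-q_j(t).\tag{3}$$
Here $w_0,w_j\in\mathbf Z[\zeta][t]$ have degrees at most $m+3$ and $m+2$ respectively, and coefficientwise
$$w_0\equiv\hat at^3+\hat bt^m,\qquad w_j\equiv c_jt(t^m+1)\pmod 2.$$

Define the following polynomials over $\mathbf F$:
$$\rho_j(X)=X^2+\gamma_jX+1,\qquad R(X)=\sum_j\gamma_j^2\rho_j(X)=R_0(X^2+1)+R_1X,$$
$$F(X)=(X^{2m}+1)R(X)+\mathsf aX^4+\mathsf bX^{2m-2}.$$
By $(*)$, every nonempty subsum of $R_0=\sum\gamma_j^2$ is nonzero, and so is $R_1^2=\sum\gamma_j^6$. In particular, the $\gamma_j$ are distinct and nonzero, and the $\rho_j$ are pairwise coprime.

If $(t,z)$ solves (3) and $t$ is a unit with residue $\sigma^2$, then $z_j$ has residue $\rho_j(\sigma)$. The first equation of (3) then reduces to $\sigma^2F(\sigma)=0$. Thus the roots of $F$ label the clusters of solutions.

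Let $Z\subset\mathbf F$ be the set of zeros of the polynomial $(\prod_j\rho_j)^2\sum_j\gamma_j^4/\rho_j$. Its constant term is $R_0^2$, so $0\notin Z$ and $|Z|<4N$. For $\sigma\notin Z$, let $\Lambda(\sigma)$ be the set of vectors $\lambda=(\lambda_j)_{j\in J}$ that satisfy, for some $\mu$,
$$\lambda_j^2+\lambda_j=\mu\gamma_j^2\rho_j(\sigma)\quad(j\in J),\qquad\sum_j\frac{\gamma_j\lambda_j}{\rho_j(\sigma)}=0.\tag{4}$$
This is a vector space over $\mathbf F_2$. On it we have the additive function
$$\beta(\sigma,\lambda)=\sum_j\lambda_j^2\left(1+\frac{\gamma_j\sigma(\sigma^2+1)}{\rho_j(\sigma)^2}\right).$$
These definitions make sense over every algebraically closed extension of $\mathbf F$. They describe the field that a cluster generates.

**Lemma 5.** *Let $(t,z)$ be a solution of (3) in $\overline{\mathbf Q}_2$ with $t\ne0$.*

(a) *If $t$ is not a unit, then $|v(t)|\ge1$.*

(b) *Suppose $t$ is a unit with residue $\sigma^2$, where $\sigma\notin Z$ and $\sigma^m\neq1$. Then $v(t-t_\sigma)>1$ for an element $t_\sigma\in U$ that depends only on $\sigma$. Moreover, $U(t,z)$ contains $\sqrt{1+2\beta(\sigma,\lambda)}$ for every $\lambda\in\Lambda(\sigma)$.*

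Call $(S_0,S_1)$ *good* if the following two conditions hold.

- **(G1)** No root of $F$ is an $m$th root of unity, an element of $Z$, or a zero of $\sum_{j\in I}\gamma_j^2\rho_j$ for a nonempty $I\subseteq J$.
- **(G2)** If $\sigma_1,\dots,\sigma_4\notin Z$ are distinct roots of $F$, and the vectors $\lambda^{(i)}\in\Lambda(\sigma_i)$ are not all zero, then $\sum_i\beta(\sigma_i,\lambda^{(i)})\ne0$.

**Lemma 6.** *For $\sigma\notin Z$, the space $\Lambda(\sigma)$ has dimension $N-1$. All but at most a $2^{-N}$ fraction of the pairs $(S_0,S_1)$ are good.*

Lemmas 5 and 6 are proved in Appendix A.

***Separating the conjugates.*** Fix a good pair and any two-ring equilibrium of its graph, with associated solution $P=(t,z)$ of (3). Let $\Omega$ be the set of conjugates of $P$ over $K$, and let $\Gamma$ be the Galois group over $K$ of the field they generate.

**Lemma 7.** *We have $|\Omega|\le(m+3)2^N$. For $k\le4$, any $k$ distinct elements of $\Omega$ generate an extension of $K$ of degree at least $2^{k(N-1)}$.*

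*Proof.* We first bound the height of $t$. Equation (2) gives $(1+t^m)(\kappa B-\nu A)=m(A+B)\ne0$ and
$$t^m=\frac{\kappa A-\nu B}{\kappa B-\nu A}.$$
At each finite place, the numerator and denominator have absolute value at most $\max(1,|t|)^3$. At each infinite place, $|A|$ and $|B|$ are at most $72N\max(1,|t|)^3$, so the same bound holds with an extra factor $2m^2$. Therefore $mh(t)\le3h(t)+\log_2(2m^2)$, and $h(t)=o(1)$ as $m\to\infty$.

Choose $g\in\Gamma$ uniformly at random, and let $t'$ be any conjugate of $t$. By Lemma 5(a), and by (1) applied to $t'$ and $1/t'$, the probability that $gt'$ is not a unit is at most $2h(t)$.

Next we show that distinct elements of $\Omega$ have distinct first coordinates. Suppose two of them share the first coordinate $t'$. After applying an automorphism, $t'$ is a unit, with residue $\sigma^2$. Their other coordinates differ by signs on a nonempty set $I$, so subtracting their equations gives $\sum_{j\in I}w_j(t')z'_j=0$. This reduces to $\sigma^2(\sigma^{2m}+1)\sum_{j\in I}\gamma_j^2\rho_j(\sigma)=0$, contrary to (G1).

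The product of $w_0+\sum\pm w_jz_j$ over all choices of signs is a polynomial in $t$ over $\mathbf Z[\zeta]$ of degree at most $(m+3)2^N$. It is nonzero, since at $t=X^2$ it reduces to $(X^2F(X))^{2^N}$. This proves the bound on $|\Omega|$.

Now let $t'\ne t''$ be conjugates of $t$, and put $x=t'/t''$. If $gt'$ and $gt''$ are units with the same residue, then $v(gx-1)>1$ by Lemma 5(b). Each squaring of $gx$ raises this valuation by exactly one, so $8<v(gx^{128}-1)<\infty$. If this event can occur at all, then $x^{128}\ne1$, and (1) bounds its probability by
$$\frac{h(x^{128}-1)}8\le\frac{1+256h(t)}8=\frac18+o(1).$$

Let $P_1,\dots,P_k\in\Omega$ be distinct, with $k\le4$. They form at most six pairs, and $6/8<1$. So for some $g$, the first coordinates of the $gP_i$ are units with distinct residues $\sigma_i^2$. Since $F'=R_1(X^m+1)^2$, condition (G1) shows that $F$ has $2m+2$ distinct roots, so (G2) also applies to fewer than four roots. By (G2) and Lemma 6, the values $\beta(\sigma_i,\lambda)$ span an $\mathbf F_2$-space of dimension $k(N-1)$. Lemma 5(b) now gives
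$$[K(P_1,\dots,P_k):K]\ge[U(gP_1,\dots,gP_k):U]\ge2^{k(N-1)}.\qquad∎$$

***Root radical computation trees.*** We can now prove the lower bounds.

**Theorem 1.** *For all but at most a $2^{-N}$ fraction of the pairs $(S_0,S_1)$, every two-ring equilibrium of $G(S_0,S_1)$ requires degree $2^{\Omega(N)}$, and can be constructed with degree $2^{O(N)}$.*

*Proof.* Take a good pair. Lemma 7 gives $|\Omega|\ge2^{N-1}$. It also shows that every $\Gamma$-orbit of quadruples of distinct points has size at least $2^{4N-4}$, whereas an orbit of triples has size at most $(m+3)^32^{3N}$. So Lemma 3 applies with $Y=2^{N-4}/(m+3)^3$. Since $N\ge20\log_2m$, we have $Y/(2\log_2|\Omega|)\ge2^{N/2}$.

From any drawing $p$ similar to the equilibrium, a tree can compute $t=|p_0-p_2|/|p_1-p_3|$ and then $P$, using only square roots. By Lemmas 2 and 3, its degree is at least $2^{N/(2C)}$.

Conversely, $\zeta$ is a radical, $t$ has degree at most $(m+3)2^N$ over $K$, and (2) gives $s$ from $t$ by radicals. ∎

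**Theorem 2.** *For arbitrarily large $n$, there is a connected unweighted graph on $n$ vertices whose minimum-energy Fruchterman–Reingold drawing is unique up to congruence and requires degree $2^{\Omega(\sqrt n)}$ on a root radical computation tree.*

*Proof.* Apply Lemma 4 and Theorem 1 with $N=\lfloor c\sqrt n\rfloor$. ∎

By Lemma 1, the same graphs give the same bound for drawings in every higher dimension. Taking $N=\lceil\log^2n\rceil$ instead gives a superpolynomial bound for graphs of maximum degree $O(\log^2n)$.

**Theorem 3.** *For arbitrarily large $n$, there is a connected unweighted graph on $n$ vertices with a Fruchterman–Reingold equilibrium that requires degree $2^{\Omega(n)}$ on a root radical computation tree.*

*Proof.* Apply Theorem 1 with $N=\lfloor m/1000\rfloor$. ∎

## 4 Impossibility Results for Kamada–Kawai Drawings

When edges have lengths, two classical results can replace the 2-adic argument.

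- *Uniform position* [4, Chapter III, §1]. In characteristic zero, the intersection points of an absolutely irreducible plane curve of degree $d$ with a generic line have the full symmetric group $\mathfrak S_d$ as their Galois group.
- *Hilbert's irreducibility theorem* [18, Chapter 3]. Let $K'$ be a number field. A separable polynomial over $K'(x_1,\dots,x_k)$ keeps its degree and its Galois group under specialization at a set of points of $\mathbf Q^k$ that is dense in $\mathbf R^k$.

**Theorem 4.** *For every $n=4M+2$ with $M\ge3$, there is an $n$-vertex graph with positive integer edge lengths whose minimum-energy Kamada–Kawai drawing is unique up to congruence and requires degree $2^M$ on a root radical computation tree.*

*Proof.* Put $m=2M+1$, and define $\zeta,\ell_j,c_j,q_j,y_j$ and two-ring drawings as before. Take the complete graph on $\mathbf Z/n\mathbf Z$. For odd $j\le m$, give $\{i,i+j\}$ length $1/\omega_j$. For $1\le k\le M$, give $\{i,i+2k\}$ length $1/u_k$ if $i$ is even and $1/u_k'$ if $i$ is odd.

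We first find an open set of parameters $(\omega,u,u')$ for which the optimum is a two-ring drawing. Let $\Pi$ be the orthogonal projection of $\mathbf R^n$ whose kernel is spanned by the all-ones vector and the coordinate vectors of the regular polygon $(\zeta^i)$. Its matrix is circulant. For small $\varepsilon>0$, choose the reciprocal length $x$ of $\{i,i+j\}$ near $1/\ell_j$ so that $x^2-x/\ell_j=-\varepsilon\Pi_{0j}$. These lengths satisfy the strict triangle inequalities, so they equal the graph distances. The polygon has stress matrix $\varepsilon\Pi$ and is therefore an equilibrium.

Since $\Pi$ is positive semidefinite and every $f_{ij}''$ is positive, the Hessian of the energy in $(r,s)$ is positive definite there. By the implicit function theorem, all nearby parameters have a nearby two-ring equilibrium. Its stress form remains positive definite on the image of $\Pi$, so it is the unique optimum by Lemma 1.

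In the rest of the proof, $j$ runs over the $M$ odd integers less than $m$. Up to a constant, the two-ring energy divided by $m$ is
$$g_0r^2+g_1s^2-grs-2\Big(ar+bs+2s\sum_j\omega_jy_j\Big),$$
where
$$a=\omega_m+\sum_ku_k\ell_{2k},\qquad g_0=\omega_m^2+2\sum_j\omega_j^2+\sum_ku_k^2\ell_{2k}^2,\qquad g=2\sum_jc_j\omega_j^2-2\omega_m^2,$$
and $b,g_1$ are defined like $a,g_0$ with $u'$ in place of $u$. Eliminating $s$ from the critical point equations gives
$$\Psi:=\sum_j\frac{\omega_jV_j(t)}{y_j}=b(2g_0t-g)-a(2g_1-gt),\tag{5}$$
where $V_j=(2t-c_j)(2g_1-gt)-(2-c_jt)(2g_0t-g)$.

Treat the parameters as indeterminates. Then $\omega,g_0,g_1,a,b$ are algebraically independent. Work over the algebraic closure of $\mathbf C(\omega,g_0,g_1)$. The $q_j$ have disjoint pairs of simple roots, and each $V_j$ is nonzero because its coefficient of $t$ is $4(g_1-g_0)$. Hence $\Psi$ has degree $2^M$ over the rational functions in $t$, and $(t,\Psi)$ traces an irreducible plane curve of some degree $d\ge2^M$.

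The right side of (5) describes a generic line, since $4g_0g_1\ne g^2$. Substituting it into the equation of the curve gives a polynomial in $t$ of degree $d$. By uniform position, its Galois group over $\mathbf C(\omega,g_0,g_1,a,b)$ is $\mathfrak S_d$.

The generic fiber of $(\omega,u,u')\mapsto(\omega,g_0,g_1,a,b)$ is a product of two smooth quadrics of dimension $M-2\ge1$, so it is absolutely irreducible. The group therefore remains $\mathfrak S_d$ over $\mathbf C(\omega,u,u')$, and hence over $K'(\omega,u,u')$ with $K'=\mathbf Q(\zeta,\sqrt{-1})$.

Hilbert's theorem gives rational parameters in our open set for which the optimal ratio $t$ has Galois group $\mathfrak S_d$ over $K'$. Scaling the lengths to integers does not change $t$. The alternating group of degree $d\ge8$ is simple and has no proper subgroup of index less than $d$, so Lemma 2 finishes the proof. ∎

## 5 Conclusion

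Radicals and roots of polynomial degree do not suffice to express optimal force-directed drawings. For the Fruchterman–Reingold model, this answers the question of [6] and replaces the conditional linear bound there by an unconditional exponential one.

Several questions remain. We do not claim that the equilibria of Theorem 3 are stable, and we do not know whether an optimal Fruchterman–Reingold drawing can require degree $2^{\Omega(n)}$. Our graphs may also have other, non-optimal equilibria that are easy to construct. Finally, Theorem 4 gives no bound on the edge lengths, and the unweighted Kamada–Kawai case remains open.

## Appendix A. Omitted Proofs of Lemmas

### A.1 Proof of Lemma 2

Along the computation path we build Galois extensions $\mathbf Q=L_0\subseteq L_1\subseteq\cdots\subseteq L_e$ of $\mathbf Q$, with $L_i$ containing the first $i$ values. Arithmetic and complex conjugation do not leave $L_i$. When the tree takes a root of a polynomial over $L_i$, we adjoin all roots of all conjugates of that polynomial. Then $\mathrm{Gal}(L_{i+1}/L_i)$ is solvable if the step is a radical, and otherwise it embeds in a power of $\mathfrak S_\Delta$.

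Since $L\subseteq KL_e$, a nonabelian simple subgroup $T$ of $\mathrm{Gal}(L/K)$ is a *section* (a quotient of a subgroup) of $\mathrm{Gal}(L_e/\mathbf Q)$. A simple section of a group extension is a section of the kernel or of the quotient. So some subgroup of $\mathfrak S_\Delta$ maps onto $T$. Fixing points one at a time gives a chain from this subgroup to the identity, with all indices at most $\Delta$. The first member whose image is not all of $T$ has an image of index at most $\Delta$. ∎

### A.2 Proof of Lemma 3

We use the following consequence of the classification. *If a nonabelian finite simple group $T$ has a proper subgroup of index $\Delta$, then it has a nonempty $\mathrm{Aut}(T)$-invariant set of at most $\Delta^C$ nonidentity elements.*

To see this, we may ignore finitely many groups. For a large alternating group, take the 3-cycles. A group of Lie type of rank $r$ over $\mathbf F_q$ has no nontrivial complex representation of dimension less than $q^{c'r}$, for an absolute $c'>0$ [15], so $\Delta\ge q^{c'r}$. If the rank is bounded, then $|T|\le q^{O(1)}$ and we take all nonidentity elements. Otherwise $T$ is classical. A long root element is then represented by a matrix that differs from the identity by rank at most two, so it has $q^{O(r)}$ conjugates. Since $|\mathrm{Out}(T)|=O(r\log q)$, its orbit under $\mathrm{Aut}(T)$ also has size $q^{O(r)}$.

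Now let $H$ be a minimal normal subgroup of $\Gamma$, and let $x\in\Omega$. The hypothesis implies that every orbit of $\Gamma_x$ other than $\{x\}$ has size at least $Y$. The orbit $Hx$ is nontrivial and $\Gamma_x$-invariant, so $|Hx|>4$.

Suppose $H$ is abelian. Then $Hx\cong H/H_x$ is an abelian group with zero element $x$, on which $\Gamma_x$ acts by automorphisms. Choose $y\neq0$ and $z\notin\{0,y,-y\}$ in it. The stabilizer of $x,y,z$ fixes the fourth point $y+z$, a contradiction.

Thus $H$ is a direct power of a nonabelian simple group $T$. Call a factor *active* if it acts nontrivially on $Hx$. We claim that at most $2\log_2|\Omega|$ factors are active. Select factors one at a time, each enlarging the orbit of $x$, until their product is transitive on $Hx$. Each selection at least doubles the orbit, so at most $\log_2|\Omega|$ are selected. The product of the remaining active factors acts faithfully on $Hx$ and commutes with a transitive group. It therefore acts freely and has order at most $|\Omega|$, which proves the claim.

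Suppose $T$ has a proper subgroup of index $\Delta$. Let $\Sigma$ be the union of the copies, in the active factors, of the invariant set above. Conjugation by $\Gamma_x$ preserves $\Sigma$. Since $\Sigma$ generates the active factors, some $g\in\Sigma$ moves $x$. The $\Gamma_x$-orbit of $gx$ lies in $\Sigma x$, so $Y\le|\Sigma|\le2\Delta^C\log_2|\Omega|$. ∎

### A.3 Proof of Lemma 4

Put $\ell=200\pi N/n$, so that $n\ell^2=O(c^2)$. For $j\in J$ we have $(1-o(1))\ell\le\ell_j\le1.02\ell$. Also $0\le a,b\le8N(0.16\ell)^3<0.033N\ell^3$.

***A nearly regular equilibrium.*** Suppose $|t-1|\le\ell^2$. Then $y_j^2=(t-1)^2+t\ell_j^2$ gives $y_j=(1+o(1))\ell_j$, and
$$0<A+B=at^3+b+2\sum_jy_j^3\le2.2N\ell^3,\qquad A-B=at^3-b+2(t^2-1)\sum_jy_j.$$
At $t=1+\ell^2$ we have $A-B>3.9N\ell^3$, so $B<0<A$. At $t=1-\ell^2$ we similarly have $A<0<B$. Hence (2) has a solution with
$$|t-1|\le\ell^2,\qquad s^3\ge\frac{n-1}{2.2N\ell^3}.$$
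Every chord $\ell_j$ with $0<j<n$ is at least $4/n$. So if $c$ is small, the distance between any two vertices $i$ and $i+j$ is within a factor $1.001$ of $s\ell_j$.

***Its stress form.*** Discarding the attraction along edges within a ring gives
$$2Q(x)\ge0.99\,s\ell\sum_{j\in J}\sum_i(x_{i+j}-x_i)^2-\frac{1.01}{s^2}\sum_{i<i'}\frac{(x_{i'}-x_i)^2}{\ell_{i'-i}^2}.$$
The right side is circulant. Parseval's identity gives $\sum_{j=1}^{n-1}\sin^2(\pi jk/n)/\sin^2(\pi j/n)=k(n-k)$. So the eigenvalue at frequency $\pm k$ is
$$0.99\,s\ell NW_k-\frac{0.505\,k(n-k)}{s^2},\qquad\text{where } W_k=\frac4N\sum_{j\in J}\sin^2(j\theta),\quad\theta=\frac{\pi k}n.$$
By the bound on $s^3$, this is positive if $k\ge1$ and $W_k\ge1.2k\ell^2$. We check the latter inequality for $2\le k\le m$, noting that $k\ell^2=O(c^2)$.

- If $102N\theta\le1/2$, then $\sin^2(j\theta)\ge0.9(j\theta)^2$. So $W_k\ge0.9k^2\ell^2\ge1.8k\ell^2$.
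- If $102N(\pi/2-\theta)\le1/2$, then $W_k\ge4\cos^2(1/2)>3$, because every $j\in J$ is odd.
- Otherwise, put $\phi=\min(2\theta,\pi-2\theta)\in[1/(102N),\pi/2]$. Summing a geometric series gives $W_k\ge2-2|\sin N\phi|/(N\sin\phi)$. The quotient $|\sin N\phi|/(N\sin\phi)$ decreases on $(0,\pi/N]$ and is at most $1/2$ on $[\pi/N,\pi/2]$. At $\phi=1/(102N)$ it tends to $102\sin(1/102)<1$. So $W_k$ is at least a positive absolute constant.

For small $c$ the inequality holds in every case. Thus $Q$ is positive definite on the span of the $n-3$ frequencies other than $0$ and $\pm1$, and Lemma 1 applies. ∎

### A.4 Proof of Lemma 5

(a) If $v(t)>0$, then each $z_j$ has residue $1$, and (3) gives
$$t\Big((1+t^m)\sum_jc_jz_j+\hat at^2+\hat bt^{m-1}\Big)\equiv0\pmod2.$$
The second factor has residue $R_0\ne0$, so $v(t)\ge1$. The case $v(t)<0$ follows by exchanging the two rings, which replaces $(t,z,\hat a,\hat b)$ by $(1/t,z/t,\hat b,\hat a)$.

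(b) Fix a lift $x\in U$ of $\sigma$, and put $e_j=x^2+\ell_jx+1$. This is a unit with residue $\rho_j=\rho_j(\sigma)$. Write $t=x^2+\delta$ and $z_j=e_j(1+\eta_j)$, where $\delta$ and the $\eta_j$ have positive valuation. Since $e_j^2-q_j(x^2)=2\ell_jx(x^2+1)+4x^2$, the equation $z_j^2=-q_j(t)$ becomes
$$\eta_j^2+2\eta_j=2\beta_j+\alpha_j\delta-\delta^2/e_j^2.\tag{6}$$
Here $\alpha_j,\beta_j\in U$ depend only on $x$. Their residues are $\gamma_j^2/\rho_j^2$ and $1+\gamma_j\sigma(\sigma^2+1)/\rho_j^2$ respectively.

Let $\epsilon=\min(v(\delta),1)>0$. Equation (6) gives $v(\eta_j)\ge\epsilon/2$. The element $w_0(x^2)+\sum w_j(x^2)e_j$ of $U$ has residue zero, so its valuation is at least one. The first equation of (3) therefore gives
$$v\Big(\sum_j\xi_j\eta_j\Big)\ge\epsilon,\qquad\text{where }\xi_j=\frac{w_j(x^2)e_j}{x^2(x^{2m}+1)}\in U\text{ has residue }\gamma_j^2\rho_j.\tag{7}$$

Squaring (7) shows that $v(\sum\xi_j^2\eta_j^2)>\epsilon$. Substituting (6) then gives
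$$v\Big(2\sum_j\xi_j^2\beta_j+\delta\sum_j\xi_j^2\alpha_j\Big)>\epsilon.$$
The coefficient of $\delta$ has residue $R_1^2\ne0$. So $v(\delta)<1$ is impossible, and $\epsilon=1$. It follows that $v(t-t_\sigma)>1$ for $t_\sigma=x^2-2\sum\xi_j^2\beta_j/\sum\xi_j^2\alpha_j$.

Now lift a solution $(\lambda,\mu)$ of (4) to $U$. Then $\sum\lambda_j^2\alpha_j\equiv0$ and $\lambda_j-\lambda_j^2\equiv\mu\xi_j$ modulo $2$. Using $v(\eta_j)\ge1/2$, $v(\delta)\ge1$, (6) and (7), we compute modulo $4$:
$$\begin{aligned}\Big(1+\sum_j\lambda_j\eta_j\Big)^2&\equiv1+\sum_j\lambda_j^2(\eta_j^2+2\eta_j)+2\sum_j(\lambda_j-\lambda_j^2)\eta_j\\&\equiv1+2\sum_j\lambda_j^2\beta_j+\delta\sum_j\lambda_j^2\alpha_j+2\mu\sum_j\xi_j\eta_j\\&\equiv1+2\sum_j\lambda_j^2\beta_j.\end{aligned}$$
The last expression is thus a square in $U(t,z)$, and $\sum\lambda_j^2\beta_j$ has residue $\beta(\sigma,\lambda)$. ∎

### A.5 Proof of Lemma 6

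All fields in this proof contain $\mathbf F$. We write $\rho_j$ for $\rho_j(\sigma)$.

***Step 1: The dimension.*** Eliminating $\mu$ from (4) leaves $N-1$ quadratic equations and one linear equation in $N$ unknowns. A solution at infinity would be a nonzero $\lambda$ with
$$\lambda_j^2=\mu\gamma_j^2\rho_j,\qquad\sum_j\gamma_j\lambda_j/\rho_j=0.\tag{8}$$
Squaring the last equation gives $\mu\sum\gamma_j^4/\rho_j=0$. Since $\sigma\notin Z$, this forces $\mu=0$ and $\lambda=0$.

A tangent vector at a solution of (4) satisfies $\dot\lambda_j=\dot\mu\gamma_j^2\rho_j$ and hence $\dot\mu R_1=0$, so it vanishes. All solutions are therefore simple, and Bézout's theorem gives exactly $2^{N-1}$ of them. Being simple, they are separable over $\mathbf F(\sigma)$.

***Step 2: The poles.*** *For a valuation that is trivial on $\mathbf F$, the element $\beta(\sigma,\lambda)$ is integral unless $\sigma$ is integral with residue in $Z$.*

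Both $\Lambda$ and $\beta$ are unchanged under $\sigma\mapsto1/\sigma$, and $0\notin Z$. So we may assume that $\sigma$ is integral with residue outside $Z$. If some coordinate of $\lambda$ is not integral, choose $\lambda_i$ of least valuation. The residues of $\lambda/\lambda_i$ and $\mu/\lambda_i^2$ then give a nonzero solution of (8) at the residue of $\sigma$, which is impossible. Hence $\lambda$ is integral, and so is $\beta(\sigma,\lambda)$.

***Step 3: One generic root.*** *If $\sigma$ is transcendental over $\mathbf F$, $\lambda\in\Lambda(\sigma)$ and $\beta(\sigma,\lambda)\in\mathbf F$, then $\lambda=0$.*

We can write
$$\beta(\sigma,\lambda)=\Big(\sum_j\lambda_j\Big)^2+\sigma\Big((\sigma+1)\sum_j\frac{\sqrt{\gamma_j}\,\lambda_j}{\rho_j}\Big)^2.$$
Every element of $\mathbf F$ is a square, whereas $\sigma$ is not a square in any separable extension of $\mathbf F(\sigma)$. So the second term vanishes, and $\sum\lambda_j\in\mathbf F$. Summing the quadratic equations of (4) then gives $\mu=\mu_0/R(\sigma)$ with $\mu_0\in\mathbf F$.

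The functions $\gamma_j/\rho_j$ have disjoint poles, so no nonzero vector in $\mathbf F_2^J$ satisfies the linear equation of (4). Since $\mu\in\mathbf F(\sigma)$, any conjugate of $\lambda$ over $\mathbf F(\sigma)$ differs from $\lambda$ by a vector in $\mathbf F_2^J$ that satisfies this equation. Thus every $\lambda_j$ lies in $\mathbf F(\sigma)$.

The polynomial $R$ has a simple root, and some $\rho_j$ does not vanish there. If $\mu_0\ne0$, the rational function $\lambda_j^2+\lambda_j$ has a simple pole at that root. This is impossible, because its poles have even order. Hence $\mu=0$, so $\lambda\in\mathbf F_2^J$, and so $\lambda=0$.

***Step 4: Four generic roots.*** *Condition (G2) holds when $\mathsf a$ and $\mathsf b$ are algebraically independent over $\mathbf F$.*

In this case the roots of $F$ are transcendental over $\mathbf F$. They are simple, since $F'=R_1(X^m+1)^2$. Suppose that $\sum_i\beta(\sigma_i,\lambda^{(i)})=0$ with $\lambda^{(1)}\ne0$. Let $E$ be the algebraic closure of $\mathbf F(\sigma_1)$. The equation $F(\sigma_1)=0$ expresses $\mathsf a$ in terms of $\sigma_1$ and $\mathsf b$. So $\mathsf b$ is transcendental over $E$, and $F=F_0+\mathsf bF_1$, where
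$$F_0=f(X)+f(\sigma_1)X^4/\sigma_1^4,\qquad F_1=X^4\big(X^{2m-6}+\sigma_1^{2m-6}\big),\qquad f=(X^{2m}+1)R.$$

Since $f(0)\ne0$, a common root of $F_0$ and $F_1$ has the form $\omega\sigma_1$ with $\omega\in\mathbf F^*$ and $f(\omega\sigma_1)=\omega^4f(\sigma_1)$. This is a polynomial identity in $\sigma_1$. Its constant term gives $\omega^4=1$, so $\omega=1$. Therefore $\gcd(F_0,F_1)=X-\sigma_1$. The quotient $F/(X-\sigma_1)$ is linear in $\mathsf b$ with coprime coefficients, so it is irreducible over $E(\mathsf b)$. The automorphisms of the algebraic closure over $E(\mathsf b)$ thus permute the other $2m+1$ roots transitively.

By Step 3, $\beta(\sigma_1,\lambda^{(1)})\in E\setminus\mathbf F$. Choose a valuation of $E$, trivial on $\mathbf F$, at which this element is not integral. By Step 2, $\sigma_1$ has residue in $Z$, and in particular it is a unit. Extend the valuation to $E(\mathsf b)$ so that $\mathsf b$ is a unit with transcendental residue, and then to the algebraic closure.

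The polynomial $F$ has integral coefficients and leading coefficient $R_0$, so its roots are integral. Because the residue of $\mathsf b$ is transcendental, the multiplicity of an element of $Z$ in the reduction of $F$ is at most its multiplicity in the reduction of $F_1$. The latter is at most four, as $2m-6$ is four times an odd number. So fewer than $16N$ roots of $F$ have residue in $Z$.

Since $3\cdot16N<2m+1$, averaging over the transitive action gives an automorphism over $E(\mathsf b)$ that sends each of $\sigma_2,\sigma_3,\sigma_4$ to a root with residue outside $Z$. Apply it to the supposed relation. The first term is unchanged and is not integral, while the other three become integral by Step 2. This is a contradiction.

***Step 5: Choosing the graph.*** We use the Bézout inequality [13]: the degrees of the irreducible components of an affine algebraic set sum to at most the product of the degrees of its defining equations. Also, the closure of a linear projection of an irreducible variety has degree at most that of the variety.

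Consider the tuples $(\mathsf a,\mathsf b,(\sigma_i,\lambda^{(i)},\mu_i)_{i\le4})$ that satisfy $F(\sigma_i)=0$, the four systems (4), and $\sum_i\beta(\sigma_i,\lambda^{(i)})=0$, all with denominators cleared. The degrees of the components of this set sum to at most
$$(2m+2)^4\cdot3^{4N}\cdot(2N)^4\cdot(16N+2)\le81^Nm^9.$$
Keep only the components that contain a point where the $\sigma_i$ are distinct and outside $Z$, and the $\lambda^{(i)}$ are not all zero. These are open conditions, so they hold at the generic point of each such component. By Step 4, none of these components projects densely to the $(\mathsf a,\mathsf b)$-plane. Hence all pairs that violate (G2) lie on a plane curve of degree at most $81^Nm^9$.

Condition (G1) forbids at most $m+4N+2^{N+1}$ values of a root. Each value excludes at most one line in the $(\mathsf a,\mathsf b)$-plane. Since $N\ge20\log_2m$, all excluded pairs are zeros of one nonzero polynomial of degree at most $2^{7N}$.

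For uniformly random $S_0$ and $S_1$, the residues $\mathsf a$ and $\mathsf b$ are independent and uniform on a set of size $2^{8N}$. By the Schwartz–Zippel lemma [17], the polynomial vanishes at $(\mathsf a,\mathsf b)$ with probability at most $2^{7N}/2^{8N}=2^{-N}$. ∎
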